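\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cre}{cr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\ch}{\mathcal C}
\newcommand{\rch}{\widetilde{\mathcal C}}
\newcommand{\ug}{\mathbf 1}

\begin{document}

\title{The metastable topology of colouring complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a triangle-free graph of maximum degree at most~$\Delta$, and let
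$N\ge2\Delta+2$.  We show that the natural map from the colouring complex
$\Hom(T,K_N)$ to the space of $C_2$-maps from the box complex $\Hom(K_2,T)$ to
the sphere $\Sphere^{N-2}$ is $(2N-4\Delta-1)$-connected.  The coefficient~$2$
is optimal, and the statement fails for the triangle.

This leads to a converse of Lov\'asz's theorem.  If the Borsuk--Ulam bound does
not exclude an $N$-colouring of a graph~$G$, then there are an $N$-colourable
graph~$G'$ and a homomorphism $G'\to G$ for which $\Hom(T,G')\to\Hom(T,G)$ is
$(2N-4\Delta-1)$-connected.  In particular, if $T$ is a triangle-free homotopy
test graph, $r\ge4\Delta$, and $\Hom(T,G)$ is $(r-1)$-connected, then the bound
$\chi(G)\ge\chi(T)+r$ already follows from the Borsuk--Ulam theorem.

We also show that for every $k\ge1$ the Kneser graph $KG_{n,k}$ is a homotopy
test graph for a set of integers~$n$ of density greater than~$1/4$.
\end{abstract}

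\maketitle

\section{Introduction}

\subsection{Background}
For graphs $T$ and $G$ the homomorphisms from $T$ to~$G$ are the vertices of a
cell complex $\Hom(T,G)$, see \cite{bk1}.  The \emph{box complex}
$B(G)=\Hom(K_2,G)$ carries a free action of the group $C_2$ of order two, and
$B(K_N)$ is an $(N-2)$-sphere with the antipodal action.  Write $\ind B(G)$ for
the least $m$ such that there is a $C_2$-map $B(G)\to\Sphere^m$.  The inequality
behind Lov\'asz's solution of Kneser's problem \cite{lovasz} then reads as
follows.

\begin{thm}[Lov\'asz]\label{thm:lovasz}
Every graph $G$ with an edge satisfies $\chi(G)\ge\ind B(G)+2$.
\end{thm}

We call this the \emph{Borsuk--Ulam bound}.  The complexes $\Hom(T,G)$ were
introduced in order to obtain further bounds from graphs other than~$K_2$.

\begin{defn}
A graph $T$ is called a \emph{homotopy test graph} if $\chi(G)\ge\chi(T)+r$
whenever $r\ge0$ and $G$ is a graph for which $\Hom(T,G)$ is $(r-1)$-connected.
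\end{defn}

Babson and Kozlov proved that complete graphs and odd cycles have this property
\cite{bk1,bk2}, and Hoory and Linial found a graph which does not \cite{hl}.  The
problem of characterizing test graphs is posed in \cite[Chap.~6]{kozlov}.

Schultz \cite{schultz-edges} showed that the bounds from complete graphs and odd
cycles are consequences of Theorem~\ref{thm:lovasz}.  His tool is the composition
map $B(T)\times\Hom(T,G)\to B(G)$.  The same map yields the test graphs of
Dochtermann and Schultz \cite{ds} and the test graphs which Schultz found among
the stable Kneser graphs $SG_{n,k}$ \cite{schultz-sg}.  A bound proved in this way
cannot exceed the Borsuk--Ulam bound.  This leaves open whether the limitation
lies in the method of proof or in the complexes themselves.

To decide this one has to go in the opposite direction and produce colourings
from continuous maps to spheres.  That has been done for graphs which approximate
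a space closely.  Examples are long odd cycles \cite{schultz-edges}, graphs made
from fine triangulations \cite{ds}, and the graphs $SG_{n,k}$ for very large~$n$,
which Schultz compares with Borsuk graphs in order to show that most of them are
not test graphs \cite{schultz-sg}.

\subsection{Short overview}
We show that no fineness is needed when there are enough colours.  For any
triangle-free graph~$T$, the complex of $N$-colourings of~$T$ agrees with the
space of $C_2$-maps $B(T)\to\Sphere^{N-2}$ up to a dimension which is about twice
the connectivity of the two spaces.  The statement is analogous to the theorems
of Haefliger and Weber \cite{haefliger,weber}, which reduce embedding problems to
equivariant maps to spheres, and we take the word \emph{metastable} from there.

It follows that in this range the limitation lies in the complexes.  Whatever
invariant one extracts from them, they cannot certify more than the Borsuk--Ulam
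bound.  If $G$ is itself triangle-free, this applies to every $T$ for which
$\Hom(T,G)$ is not empty.

The case of small~$r$ remains open, so we do not obtain a complete
characterization of triangle-free test graphs.  See Section~\ref{sec:final}.

\subsection{Detailed overview and results}
An $N$-colouring of $T$ induces a $C_2$-map $B(T)\to B(K_N)=\Sphere^{N-2}$.  This
extends to a continuous map
\[
\Phi_T\colon\Hom(T,K_N)\to\Map_{C_2}(B(T),\Sphere^{N-2}),
\]
which is natural in~$T$.

\begin{thm*}[\ref{thm:meta}]
Let $T$ be a triangle-free graph of maximum degree at most~$\Delta$ and
$N\ge2\Delta+2$.  Then $\Phi_T$ is $(2N-4\Delta-1)$-connected.
\end{thm*}

For comparison, \v Cuki\'c and Kozlov \cite{ck} proved that $\Hom(T,K_N)$ is
$(N-\Delta-2)$-connected.  For large~$N$ the theorem describes what happens in
the next $N-O(\Delta)$ dimensions.  In particular it computes the homology groups
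in this range, Corollary~\ref{cor:homology}.  Its closest predecessors are two
theorems of Schultz on cycles.  The colouring complexes of the pentagon are
Stiefel manifolds \cite{schultz-small}, and those of odd cycles converge to a
space of equivariant loops as the length tends to infinity \cite{schultz-edges}.

For the proof we regard both sides as functors on the induced subgraphs of~$T$
and compare their cross effects.  This strategy comes from the calculus of
embeddings \cite{gw}.  In Section~\ref{sec:cross} we use an observation of Babson
and Kozlov to express the cross effects of the left hand side through
independence complexes.  Only complete bipartite subgraphs contribute in the
metastable range, and these are the subgraphs which index the cells of~$B(T)$.
The right hand side is treated in Section~\ref{sec:maps}, and the two are compared
in Section~\ref{sec:meta}.

In Section~\ref{sec:construction} we turn the theorem into a construction of
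graphs.

\begin{thm*}[\ref{thm:converse}]
Let $\mathcal T$ be a finite set of triangle-free graphs of maximum degree at
most~$\Delta$, let $N\ge2\Delta+2$, and let $G$ be a graph with
$\ind B(G)\le N-2$.  Then there are a graph $G'$ with $\chi(G')\le N$ and a
homomorphism $G'\to G$ such that $\Hom(T,G')\to\Hom(T,G)$ is
$(2N-4\Delta-1)$-connected for all $T\in\mathcal T$.
\end{thm*}

These maps come from a graph homomorphism, so they respect the actions of the
groups $\Aut(T)$ and all maps induced by homomorphisms between members
of~$\mathcal T$.  Matsushita \cite{matsushita-types} has shown that the chromatic
number of a non-bipartite graph can be \emph{raised} without changing the
homotopy type of $\Hom(T,G)$.  Here it is lowered, to the least value that
Theorem~\ref{thm:lovasz} allows if that value is at least $2\Delta+2$.  For test
graphs we deduce:

\begin{thm*}[\ref{cor:test}]
Let $T$ be a triangle-free homotopy test graph of maximum degree $\Delta\ge1$ and
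$r\ge4\Delta$.  If $\Hom(T,G)$ is $(r-1)$-connected, then
$\ind B(G)+2\ge\chi(T)+r$.
\end{thm*}

Suppose in addition that $T$ is vertex critical and that $B(T)$ has dimension
$\chi(T)-2$ up to equivariant homotopy.  Then for each $r\ge4\Delta$ the test
property is decided by a single Euler class, Corollary~\ref{cor:euler}.

Finally we verify the topological condition for many new graphs.  Lov\'asz
suggested that Kneser graphs could be test graphs, see \cite{kozlov-tests}, and
Schultz confirmed this for the graphs $KG_{2s,2}$ \cite{schultz-edges}.  Here
$KG_{n,k}$ is the disjointness graph on the $n$-element subsets of a set of
size~$2n+k$.

\begin{thm*}[\ref{thm:kneser}]
Let $n,k\ge1$ and $2^a\ge2k+2$.  If one of the numbers $2n,2n+1,\dots,2n+k$ is
divisible by~$2^a$, then $KG_{n,k}$ is a homotopy test graph.
\end{thm*}

This contrasts with the result of \cite{schultz-sg} that the vertex critical
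subgraph $SG_{n,k}$ of $KG_{n,k}$ is not a test graph if
$k\notin\{0,1,2,4,8\}$ and $n$ is large.

\section{Graphs and complexes}\label{sec:basics}

\subsection{Graphs}
All graphs are finite.  They have no loops, except for some auxiliary graphs in
Section~\ref{sec:construction} which are \emph{reflexive}, i.e.\ have a loop at
every vertex.  The reflexive graph with one vertex is~$\ug$.  We write $T[S]$ for
the subgraph induced on a set~$S$ and $F\times H$ for the categorical product.
Throughout, $\Delta$ is a positive integer.

The poset $\Hom(T,G)$ consists of the functions~$\eta$ which assign to each vertex
of~$T$ a non-empty set of vertices of~$G$, such that all of $\eta(u)$ is adjacent
to all of $\eta(v)$ whenever $u$ is adjacent to~$v$.  It is ordered by pointwise
inclusion.  We use the same symbol for the realization of its order complex.
This space is the barycentric subdivision of a complex whose cells are products
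of simplices, one for each~$\eta$.  Composition is order preserving and gives
associative continuous maps
\[
\Hom(F,T)\times\Hom(T,G)\to\Hom(F,G),\qquad(x,y)\mapsto y\circ x.
\]

We will use the following facts from \cite{bk1,ck,dochtermann}.
\begin{enumerate}
\renewcommand{\theenumi}{H\arabic{enumi}}
\item\label{h:fold}
If $u\ne v$ and every neighbour of $v$ is a neighbour of~$u$, then the restriction
$\Hom(T,G)\to\Hom(T-v,G)$ is a homotopy equivalence.
\item\label{h:conn}
If $T$ has maximum degree at most $\Delta$, then $\Hom(T,K_N)$ is
$(N-\Delta-2)$-connected.
\item\label{h:prod}
The projections induce a homotopy equivalence
$\Hom(T,F\times H)\to\Hom(T,F)\times\Hom(T,H)$.  A homotopy inverse is given by
pointwise products.
\item\label{h:adj}
Call homomorphisms $f,g\colon H\to H'$ \emph{adjacent} if $f(x)$ is adjacent to
$g(y)$ whenever $x$ is adjacent to~$y$.  Adjacent homomorphisms induce homotopic
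maps $\Hom(T,H)\to\Hom(T,H')$.
\end{enumerate}

The cells of $B(T)$ are the pairs $(A,A')$ of non-empty sets of vertices which are
completely joined to each other.  Hence $\dim B(T)\le2\Delta-2$ if the degrees
of~$T$ are at most~$\Delta$.

\begin{defn}
Given $N\ge2$, we set $Y=B(K_N)$ and identify this $C_2$-space with
$\Sphere^{N-2}$.  For a free $C_2$-complex~$Z$ we set $M(Z)=\Map_{C_2}(Z,Y)$.  We
define
\[
\Phi_T\colon\Hom(T,K_N)\to M(B(T)),\qquad\Phi_T(y)(x)=y\circ x.
\]
\end{defn}

\subsection{Chains and connectivity}
A map of spaces is \emph{$c$-connected} if, for all base points, it induces
bijections on $\pi_i$ for $i<c$ and a surjection for $i=c$.  We use the same term
for chain maps, with homology in place of homotopy.  The \emph{fibre} of a chain
map is its mapping cone lowered by one degree.  Thus a chain map is $c$-connected
if and only if its fibre has no homology in degrees below~$c$.  If in a map of
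short exact sequences the two outer maps are $c$-connected, then so is the middle
one.

We write $\ch(X)$ for the normalized singular chain complex of~$X$ with integer
coefficients and $\rch(X)$ for the kernel of its augmentation.  So
$\rch(\text{point})=0$.

\section{Cross effects}\label{sec:cross}

In this section we split the chain complex of $\Hom(T,K_N)$ into contributions of
the induced subgraphs of~$T$ and estimate these contributions.

\begin{defn}
Let $A$ be a contravariant functor from the subsets of a finite set~$V$ to chain
complexes.  For $S\subset V$ the \emph{cross effect} $\cre_SA$ is the total
complex of the cubical diagram $(A(R))_{R\subset S}$, in which $A(R)$ is lowered by
$|S\setminus R|$ degrees.
\end{defn}

Equivalently, $\cre_SA$ arises by taking fibres in all directions of the cube in
turn.  Cross effects preserve short exact sequences, fibres, and objectwise
quasi-isomorphisms.

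\begin{lem}\label{lem:cross}
If for all $S\subset V$ the complex $\cre_SA$ has no homology in degrees
below~$c$, then the same holds for~$A(V)$.
\end{lem}

\begin{proof}
For disjoint $S,W\subset V$ let $A(S\mid W)$ be the cross effect at~$S$ of the
functor $R\mapsto A(R\cup W)$.  For $w\notin S\cup W$ the complex
$A(S\cup\{w\}\mid W)$ is the fibre of $A(S\mid W\cup\{w\})\to A(S\mid W)$.  By the
long exact sequence and induction on~$|W|$, none of the complexes $A(S\mid W)$ has
homology below~$c$.  Now $A(V)=A(\emptyset\mid V)$.
\end{proof}

For a graph $H$ let $I(H)$ be the augmented chain complex of its independence
complex, graded so that an independent set of size~$j$ has degree~$j$.  Thus
$H_j(I(H))$ is the reduced homology of the independence complex in
dimension~$j-1$.  The next lemma is a form of the description of
$\Hom_+(T,K_N)$ as a join of independence complexes in \cite{bk2}.

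\begin{lem}\label{lem:tensor}
Let $A(R)=\ch(\Hom(T[R],K_N))$ for $R\subset V(T)$.  Then
\[
H_i(\cre_SA)\cong H_{i+|S|}\bigl(I(T[S])^{\otimes N}\bigr).
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the simplex on the set of colours $[N]$.  As a cell complex,
$\Hom(T[R],K_N)$ is a subcomplex of~$\sigma^R$.  A restriction map takes the closed
cell of~$\eta$ into the closed cell of the restricted function, whose dimension is
not larger.  It is therefore cellular, and it induces the same map of cellular
chains as the coordinate projection.  Singular and cellular chains are naturally
quasi-isomorphic for cellular maps, so we may calculate with the latter.

Let $P$ be the complex with $\Z$ in degrees $1$ and~$0$ and the identity as its
differential.  Then $P^{\otimes N}$, lowered by one degree, is the fibre of the
augmentation of the cellular chain complex of~$\sigma$.  Hence the cross effect at
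$S$ of the cellular chains of $R\mapsto\sigma^R$ is $P^{\otimes(S\times[N])}$
lowered by $|S|$ degrees.  This complex has a basis indexed by the subsets of
$S\times[N]$.  The cross effect that we want is the subcomplex spanned by those
subsets which meet every $S\times\{c\}$ in an independent set.  Grouping the
tensor factors by colour identifies this subcomplex with $I(T[S])^{\otimes N}$.
\end{proof}

The following estimate is well known.  The argument is that of Meshulam
\cite{meshulam}.

\begin{lem}\label{lem:indep}
If $H$ has $s$ vertices and maximum degree at most~$\Delta$, then $H_j(I(H))=0$
for $j<s/(2\Delta)$.
\end{lem}

\begin{proof}
We use induction on the number of edges.  If there is no edge, then $s=0$ or
$I(H)$ is acyclic.  Otherwise let $H'$ arise from $H$ by deleting an edge~$uv$,
and $H''$ by deleting all neighbours of~$u$ and all neighbours of~$v$.  The
quotient $I(H')/I(H)$ is $I(H'')$ raised by two degrees.  This gives an exact
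sequence
\[
H_{j-1}(I(H''))\to H_j(I(H))\to H_j(I(H')).
\]
Since $H''$ has at least $s-2\Delta$ vertices, both outer groups vanish.
\end{proof}

Complete bipartite graphs are understood to have two non-empty sides.

\begin{prop}\label{prop:cross}
Let $T$ be triangle-free of maximum degree at most $\Delta$, let $N>2\Delta$, and
let $\widetilde A(R)=\rch(\Hom(T[R],K_N))$.  If $S\ne\emptyset$ and $T[S]$ is not
complete bipartite, then $\cre_S\widetilde A$ has no homology in degrees below
$2N-4\Delta$.
\end{prop}

\begin{proof}
All complexes $\Hom(T[R],K_N)$ are non-empty, and the cross effect of a constant
functor at~$S$ is acyclic.  So $\cre_S\widetilde A$ has the homology given by
Lemma~\ref{lem:tensor}.

If the complement of $T[S]$ were disconnected, then $S$ would split into two
non-empty sets which are completely joined.  As there are no triangles, both
would be independent, contrary to the assumption.  So the independence complex of
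$T[S]$ is non-empty and connected.  Together with Lemma~\ref{lem:indep} this shows
that $I(T[S])$ has no homology below the degree
$j=\max\{2,\lceil|S|/(2\Delta)\rceil\}$.  By the K\"unneth theorem the cross effect
has no homology below the degree
\[
jN-|S|\ge j(N-2\Delta)\ge2(N-2\Delta).\qedhere
\]
\end{proof}

\section{Spaces of equivariant maps}\label{sec:maps}

We set $n=N-2$, so that $Y=\Sphere^n$, and approximate the chains of $M(Z)$ by a
complex which depends linearly on~$Z$.  The argument is a standard one from stable
homotopy theory.  We give it because we need the approximation to be strictly
natural.

\begin{defn}
For a finite free $C_2$-complex $Z$ let
\[
L(Z)=\hom_{\Z[C_2]}(\ch(Z),\rch(Y))
\]
be the complex of equivariant graded homomorphisms.  Using the evaluation map
$\mathrm{ev}\colon M(Z)\times Z\to Y$ and the shuffle product of chains, we define
a natural chain map
\[
\theta_Z\colon\rch(M(Z))\to L(Z),\qquad\theta_Z(a)(b)=\mathrm{ev}_*(a\times b).
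\]
\end{defn}

The complex $\ch(Z)$ is free over $\Z[C_2]$, and the homology of $\rch(Y)$ is
concentrated in degree~$n$.  Therefore
\begin{equation}\label{eq:L}
H_i(L(Z))\cong H^{n-i}(Z/C_2;\mathcal Z_N),
\end{equation}
where $\mathcal Z_N$ is the local system with fibre~$\Z$ on which the generator
of~$C_2$ acts by~$(-1)^{N-1}$.

\begin{prop}\label{prop:linear}
Let $\kappa\ge2$ and $\dim Z\le n-\kappa$.  Then $M(Z)$ is $(\kappa-1)$-connected
and $\theta_Z$ is $2\kappa$-connected.
\end{prop}

\begin{proof}
We use induction on the number of cells.  For $Z=\emptyset$ the space is a point
and both complexes are zero.  Assume the claim for~$Z$, and let $Z'$ arise from~$Z$
by attaching $C_2\times D^j$ with $j\le n-\kappa$.  Restriction is a fibration
$M(Z')\to M(Z)$.  Its fibre~$\Omega$ over a point~$f$ consists of the extensions
to~$D^j$ of a null-homotopic map $\partial D^j\to Y$.  So
$\Omega\simeq\Omega^j\Sphere^n$, and $\Omega$ and $M(Z')$ are
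$(\kappa-1)$-connected.

Let $L(Z',Z)=\hom_{\Z[C_2]}(\ch(Z',Z),\rch(Y))$.  Since $\rch(\{f\})=0$, we have a
map of short exact sequences
\[
\begin{CD}
0@>>>\rch(\Omega)@>>>\rch(M(Z'))@>>>\ch(M(Z'),\Omega)@>>>0\\
@.@VVV@VV{\theta_{Z'}}V@VVV@.\\
0@>>>L(Z',Z)@>>>L(Z')@>>>L(Z)@>>>0.
\end{CD}
\]
It suffices to show that the outer maps are $2\kappa$-connected.

The right one is the projection to $\ch(M(Z),f)\cong\rch(M(Z))$ followed
by~$\theta_Z$.  In the relative Serre spectral sequence the terms
$H_p(M(Z),f;H_q(\Omega))$ with $q>0$ vanish unless $p\ge\kappa$ and $q\ge\kappa$.
Hence the projection is $2\kappa$-connected, and so is the composition.

The homology of $L(Z',Z)$ is $\Z$ in degree~$n-j$ and zero otherwise.  A generator
of $\pi_{n-j}(\Omega)\cong H_{n-j}(\Omega)$ is obtained from a constant map
$\Sphere^{n-j}\to\Omega$ by adding a map of degree one to its adjoint
$\Sphere^{n-j}\times D^j\to Y$ on a small interior ball.  The left vertical map
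sends this generator to a homomorphism which takes the fundamental class of
$(D^j,\partial D^j)$ to $\pm[Y]$.  It thus induces an isomorphism in
degree~$n-j$.  By the Freudenthal theorem $\Omega$ has no other reduced homology in
degrees below $2(n-j)$.  As $2(n-j)\ge2\kappa$, the left map is
$2\kappa$-connected.
\end{proof}

\section{The metastable range}\label{sec:meta}

\begin{thm}\label{thm:meta}
Let $T$ be a triangle-free graph of maximum degree at most~$\Delta$ and
$N\ge2\Delta+2$.  Then
\[
\Phi_T\colon\Hom(T,K_N)\to\Map_{C_2}(B(T),\Sphere^{N-2})
\]
is $(2N-4\Delta-1)$-connected.
\end{thm}

The proof also gives the following, by~\eqref{eq:L}.

\begin{cor}\label{cor:homology}
Under the same assumptions, for $i<2N-4\Delta$,
\[
\widetilde H_i(\Hom(T,K_N);\Z)\cong H^{N-2-i}(B(T)/C_2;\mathcal Z_N).
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:meta} and Corollary~\ref{cor:homology}]
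Let $\kappa=N-2\Delta\ge2$.  For $R\subset V(T)$ we consider the chain map
\[
\psi_R=\theta_{B(T[R])}\circ(\Phi_{T[R]})_*\colon
\rch(\Hom(T[R],K_N))\to L(B(T[R])).
\]
It is natural in~$R$.  Let $F(R)$ be its fibre.  We claim that no cross effect
$\cre_SF$ has homology in degrees below~$2\kappa$.

First let $S$ be empty or $T[S]$ complete bipartite.  We show that $\psi_R$ is a
quasi-isomorphism for every $R\subset S$.  If $T[R]$ has no edge, then
$\Hom(T[R],K_N)$ is a product of simplices and $B(T[R])$ is empty, so both
complexes are acyclic.  Otherwise $T[R]$ is complete bipartite.  Let $e\subset R$
be an edge.  The restriction $\Hom(T[R],K_N)\to\Hom(T[e],K_N)$ is a homotopy
equivalence by~\eqref{h:fold}.  The complex $B(T[R])$ consists of two disjoint
closed cells which are exchanged by~$C_2$, so the inclusion of $B(T[e])=C_2$ is a
$C_2$-homotopy equivalence.  Finally $\psi_e$ is the identity of~$\rch(Y)$.  Hence
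$\cre_SF$ is acyclic in this case.

Now let $S$ be any other subset.  As $T$ is triangle-free, $T[S]$ has no spanning
complete bipartite subgraph.  Thus $B(T[S])$ is the union of the subcomplexes
$B(T[R])$ with $R\subsetneq S$.  These satisfy
$B(T[R])\cap B(T[R'])=B(T[R\cap R'])$.  By the Mayer--Vietoris principle the total
complex of the cube $(\ch(B(T[R])))_{R\subset S}$ is acyclic.  It is bounded below
and free over~$\Z[C_2]$, hence contractible over~$\Z[C_2]$.  So the cross effect of
$R\mapsto L(B(T[R]))$ at~$S$ is acyclic, and the claim follows from
Proposition~\ref{prop:cross}.

By Lemma~\ref{lem:cross} the map $\psi_{V(T)}$ is $2\kappa$-connected, which proves
the corollary.  Since $\dim B(T)\le2\Delta-2=n-\kappa$, the map $\theta_{B(T)}$ is
$2\kappa$-connected as well, by Proposition~\ref{prop:linear}.  Therefore $\Phi_T$
induces isomorphisms in homology in all degrees below~$2\kappa$.  Its source is
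simply connected by~\eqref{h:conn} and its target by
Proposition~\ref{prop:linear}.  By the relative Hurewicz theorem $\Phi_T$ is
$(2\kappa-1)$-connected.
\end{proof}

If $\Gamma$ acts on $T$ from the right, then it acts on $B(T)$ from the right and on
$\Hom(T,G)$ and $M(B(T))$ from the left.

\begin{cor}\label{cor:equivariant}
Let $T$, $\Delta$, $N$ be as in Theorem~\ref{thm:meta}, let a finite
group~$\Gamma$ act on~$T$, and let $E$ be a free $\Gamma$-CW-complex of dimension
less than $2N-4\Delta$.  Then there is a $\Gamma$-map $E\to\Hom(T,K_N)$ if and only
if there is a $C_2$-map $B(T)\times_\Gamma E\to\Sphere^{N-2}$.
\end{cor}

\begin{proof}
Maps of the second kind are the same as $\Gamma$-maps $E\to M(B(T))$.  The map
$\Phi_T$ is equivariant and $(\dim E)$-connected.  So every such map lifts along
$\Phi_T$ up to $\Gamma$-homotopy, by induction over the orbits of cells.
\end{proof}

\begin{rem}\label{rem:triangle}
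Both results fail for $T=K_3$, for all large~$N$.  The complex $\Hom(K_3,K_N)$ is a
wedge of $2^N-3$ spheres of dimension~$N-3$ \cite{bk1}.  On the other hand $B(K_3)$
is a circle, so $H_{N-3}(M(B(K_3)))$ is cyclic.  Next let $\Gamma=C_3$ rotate the
triangle.  Then $B(K_3)/C_3$ is a circle with a free involution, so
$B(K_3)\times_{C_3}E$ has index at most one for every~$E$.  But $\Hom(K_3,K_N)$ is a
free $C_3$-complex of dimension $N-3$, and by Dold's theorem \cite{dold} no
$(N-3)$-connected $C_3$-complex maps to it equivariantly.
\end{rem}

\begin{rem}\label{rem:hexagon}
The coefficient of $N$ cannot be improved.  Let $T$ be the hexagon.  Its
independence complex is homotopy equivalent to a wedge of two circles.  By
Lemma~\ref{lem:tensor} the cross effect at $V(T)$ has homology of rank~$2^N$ in
degree $2N-6$.  The colouring complexes of the proper induced subgraphs are
homotopy equivalent to products of at most two spheres, by~\eqref{h:fold}.  So
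$H_{2N-6}(\Hom(T,K_N))$ has rank at least $2^N-O(1)$.  However, $M(B(T))$ is
equivalent to the free loop space of~$\Sphere^{N-2}$, whose Betti numbers are at
most~$2$.  Hence $\Phi_T$ is not $(2N-5)$-connected for large~$N$.
\end{rem}

\section{Construction of colourable graphs}\label{sec:construction}

The aim of this section is the following theorem.

\begin{thm}\label{thm:converse}
Let $\mathcal T$ be a finite set of triangle-free graphs of maximum degree at
most~$\Delta$, let $N\ge2\Delta+2$, and let $G$ be a graph with
$\ind B(G)\le N-2$.  Then there are a graph $G'$ with $\chi(G')\le N$ and a
homomorphism $G'\to G$ such that $\Hom(T,G')\to\Hom(T,G)$ is
$(2N-4\Delta-1)$-connected for all $T\in\mathcal T$.
\end{thm}

We build $G'$ by attaching cells.  Theorem~\ref{thm:meta} will allow us to extend
the colouring over each new cell.

We may assume that $G$ has a vertex.  The functor $\Hom(\bullet,G)$ turns disjoint
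unions into products, and an isolated vertex contributes a simplex.  So we may
also assume that all members of~$\mathcal T$ are connected and have an edge.  We
fix $\rho\ge2$ such that none of them has more than $\rho$ vertices, and we call a
connected loopless graph with at least~$2$ and at most $\rho$ vertices
\emph{small}.  If $T$ is small, then any two vertices which occur in the same
element of $\Hom(T,H)$ have distance at most~$\rho$ in~$H$.

\subsection{Attaching cells to graphs}
The two lemmas in this subsection are variants of results of Dochtermann
\cite{dochtermann-univ} on fine reflexive graphs and of Matsushita
\cite{matsushita-model} and Goyal and Santhanam \cite{gs} on long mapping
cylinders.  We prove them in the form in which we use them.

For a reflexive graph~$Z$ let $|Z|=\Hom(\ug,Z)$ be its poset of non-empty cliques.
The homomorphism $T\to\ug$ induces a map $|Z|\to\Hom(T,Z)$.

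Let $j\ge0$ and $m>\rho$.  Let $D$ be the reflexive graph on $\{-m,\dots,m\}^j$ in
which two points are adjacent if they differ by at most one in every coordinate.
Let $X$ be the subgraph induced on the points with some coordinate equal
to~$\pm m$.  Let $Q=[-1,1]^j$.  We define
\[
\pi\colon(|D|,|X|)\to(Q,\partial Q)
\]
by sending each clique to its barycentre, extending linearly, dividing by~$m-1$,
and truncating each coordinate to $[-1,1]$.  For $j=0$ we have $D=\ug$, and $X$ is
empty.

\begin{lem}\label{lem:grid}
Let $T$ be small.  Then $|D|$ and $\Hom(T,D)$ are contractible, and the maps
$|X|\to\Hom(T,X)$ and $\pi\colon|X|\to\partial Q$ are homotopy equivalences.
\end{lem}

\begin{proof}
Replacing the coordinate $x_i$ by $\max\{x_i,s\}$ is an endomorphism of~$D$, and
consecutive values of~$s$ give adjacent endomorphisms.  The same holds with the
minimum.  Hence the identity of any box in~$D$ is joined to a constant map by a
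sequence of adjacent homomorphisms.  The first claim follows from~\eqref{h:adj}.

For $\varepsilon=\pm1$ let $U_{i,\varepsilon}$ be the subgraph of~$X$ induced on the
points with $\varepsilon x_i\ge1$.  Since $m>\rho$, the subcomplexes
$\Hom(T,U_{i,\varepsilon})$ cover $\Hom(T,X)$, and the $|U_{i,\varepsilon}|$
cover~$|X|$.  An intersection~$U$ of some of these graphs is empty if both signs
occur for the same~$i$.  Otherwise choose a pair $(i,\varepsilon)$ which occurs.
The endomorphisms above push $U$ within itself onto the non-empty box
$\{x\in U\colon x_i=\varepsilon m\}$.  So $|U|$ and $\Hom(T,U)$ are contractible.

The map $\pi$ takes $|U_{i,\varepsilon}|$ into
$\{y\in\partial Q\colon\varepsilon y_i\ge1/(m-1)\}$.  These polyhedra cover
$\partial Q$, and their intersections are empty or contractible in the same
cases.  Both maps are therefore equivalences by the gluing lemma.
\end{proof}

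Let $J$ be the reflexive path on $\{0,\dots,\rho\}$.  Let $D^+$ arise from $D$ and the
collar $X\times J$ by identifying $X$ with $X\times\{\rho\}$.  From now on we regard
$X$ as the subgraph $X\times\{0\}$ of~$D^+$.  Collapsing the collar is a
homomorphism $q\colon D^+\to D$, and by~\eqref{h:adj} it induces a homotopy
equivalence of pairs $(|D^+|,|X|)\to(|D|,|X|)$.

Given graphs $F$, $H$ and a homomorphism $a\colon F\times X\to H$, we form the
pushout
\[
H'=H\cup_a(F\times D^+).
\]
Pointwise products define a map
\begin{equation}\label{eq:pushout}
Z_T=\Hom(T,H)\cup_{\Hom(T,F)\times|X|}\bigl(\Hom(T,F)\times|D^+|\bigr)
\to\Hom(T,H'),
\end{equation}
which is natural in~$T$.

\begin{lem}\label{lem:pushout}
If $T$ is small, then \eqref{eq:pushout} is a homotopy equivalence.  In particular
the inclusion $\Hom(T,H)\to\Hom(T,H')$ is $(j-1)$-connected.
\end{lem}

\begin{proof}
Let $X'=X\times\{1,\dots,\rho\}$ and $D'=X'\cup D\subset D^+$.  Consider the induced
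subgraphs $H_1=H\cup_a(F\times X\times J)$ and $H_2=F\times D'$ of~$H'$.  Their
intersection is $F\times X'$.  A vertex outside~$H_1$ and a vertex outside~$H_2$
have distance greater than~$\rho$.  Hence
\[
\Hom(T,H')=\Hom(T,H_1)\cup\Hom(T,H_2).
\]
Likewise $|D^+|=|X\times J|\cup|D'|$, and this splits $Z_T$ into two parts which are
mapped to $\Hom(T,H_1)$ and $\Hom(T,H_2)$.

Contracting the collar step by step shows that $\Hom(T,H)$ includes as a homotopy
equivalence into both the first part and $\Hom(T,H_1)$.  On the second part and on
the intersection our map is
\[
\Hom(T,F)\times|W|\to\Hom(T,F\times W)
\]
with $W=D'$ and $W=X'$ respectively.  Contracting the collar again, we may replace
these graphs by $D$ and~$X$.  The two maps are then equivalences by~\eqref{h:prod}
and Lemma~\ref{lem:grid}.  The gluing lemma gives the first claim.  The second
follows, since the pair $(|D^+|,|X|)$ is $(j-1)$-connected.
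\end{proof}

\subsection{Approximation}
A homomorphism $b\colon F\times Z\to K$ with $Z$ reflexive induces a map
$b_*\colon|Z|\to\Hom(F,K)$, given by $b_*(\sigma)(v)=b(\{v\}\times\sigma)$.

\begin{defn}
Let $g\colon U\to W$ be a map of spaces.  A \emph{$j$-square} of~$g$ is a pair of
maps $u\colon\partial Q\to U$ and $w\colon Q\to W$ with $w|_{\partial Q}=gu$.  It is
\emph{trivial} if $u$ has an extension $\bar u\colon Q\to U$ such that $g\bar u$ is
homotopic to~$w$ relative to~$\partial Q$.
\end{defn}

We use the same words for squares defined on a CW-pair which is equivalent to
$(Q,\partial Q)$.  Triviality is invariant under homotopies of squares and under
such equivalences.  All $j$-squares of a $j$-connected map are trivial.

\begin{lem}\label{lem:approx}
Let $f\colon H\to K$ be a homomorphism and $(u,w)$ a $j$-square of
$\Hom(F,H)\to\Hom(F,K)$.  If $m$ is large enough, then there are homomorphisms
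$a\colon F\times X\to H$ and $b\colon F\times D\to K$ such that $b$ extends $fa$ and
the squares $(a_*,b_*)$ and $(u\pi,w\pi)$ are homotopic.
\end{lem}

\begin{proof}
We work with open stars of vertices in the order complexes.  Poset elements whose
stars have a common point form a chain.  The simplicial map induced by~$f$ takes
the star of~$\zeta$ into the star of~$f\zeta$.

For a vertex $x$ of~$D$ let $O_x\subset Q$ be the closed ball of radius $1/(m-1)$
about $\pi(\{x\})$ in the maximum norm.  By compactness, for large~$m$ we can choose
elements $\eta_x\in\Hom(F,K)$ for $x\in D$ and $\zeta_x\in\Hom(F,H)$ for $x\in X$ with
the following properties.  The set $w(O_x)$ lies in the star of~$\eta_x$.  For
$x\in X$ the set $u(O_x\cap\partial Q)$ lies in the star of~$\zeta_x$, and
$\eta_x=f\zeta_x$.

Let $z$ be a point of a simplex $\sigma_0\subset\dots\subset\sigma_s$ of~$|D|$.  Then
$\pi(z)\in O_x$ for all $x\in\sigma_s$.  So all these $\eta_x$ are vertices of the
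simplex which carries $w\pi(z)$.  In particular
$\mu(\sigma)=\max_{x\in\sigma}\eta_x$ is a well-defined order preserving map, and it
is homotopic to $w\pi$ along straight lines.  In the same way
$\nu(\sigma)=\max_{x\in\sigma}\zeta_x$ is homotopic to $u\pi$ on~$|X|$.  Simplicial
maps are affine on simplices, so together these form a homotopy of squares.

Now choose homomorphisms $a_x\le\zeta_x$ for $x\in X$ and $b_x\le\eta_x$ for $x\in D$,
with $b_x=fa_x$ for $x\in X$.  Set $a(v,x)=a_x(v)$ and $b(v,x)=b_x(v)$.  For adjacent
$x,x'$ the elements $b_x$ and $b_{x'}$ have a common upper bound, so $b$ is a
homomorphism, and so is~$a$.  The inequalities $a_*\le\nu$ and $b_*\le\mu$ give a
homotopy of squares from $(a_*,b_*)$ to $(\nu,\mu)$.
\end{proof}

\subsection{Extending the colouring}
We set $c=2N-4\Delta-1$ and $K=G\times K_N$, and we fix a $C_2$-map
$\gamma\colon B(G)\to Y$.  There are two $C_2$-maps $\beta_0,\beta_1\colon B(K)\to Y$.
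The first is the projection to $B(G)$ followed by~$\gamma$, and the second is the
projection to $B(K_N)=Y$.

\begin{defn}
A homomorphism $f\colon H\to K$ is \emph{admissible} if $\beta_0B(f)$ and
$\beta_1B(f)$ are $C_2$-homotopic.
\end{defn}

Such an $f$ gives an $N$-colouring of~$H$ and a homomorphism $H\to G$.

\begin{prop}\label{prop:step}
Let $f\colon H\to K$ be admissible, $F\in\mathcal T$, $0\le j\le c$, and let $(u,w)$
be a $j$-square of $\Hom(F,H)\to\Hom(F,G)$.  Then $f$ has an admissible extension
$f'\colon H'\to K$ such that
\begin{enumerate}
\item $\Hom(T,H)\to\Hom(T,H')$ is $(j-1)$-connected for all $T\in\mathcal T$, and
\item $(u,w)$ is trivial as a square of $\Hom(F,H')\to\Hom(F,G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the space of pairs $(y,h)$, where $y\in\Hom(F,K)$ and $h$ is a path in
$M(B(F))$ from the map $x\mapsto\beta_0(y\circ x)$ to the map
$x\mapsto\beta_1(y\circ x)$.  The projection $P\to\Hom(F,K)$ is a fibration.
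By~\eqref{h:prod}, $P$ is equivalent to the homotopy pullback of
\[
\Hom(F,G)\longrightarrow M(B(F))\xleftarrow{\ \Phi_F\ }\Hom(F,K_N),
\]
where the left map is induced by~$\gamma$.  By Theorem~\ref{thm:meta} the projection
$P\to\Hom(F,G)$ is therefore $c$-connected.

Fix a $C_2$-homotopy $h_H$ from $\beta_0B(f)$ to $\beta_1B(f)$.  It defines a lift
$\ell\colon\Hom(F,H)\to P$ of the map induced by~$f$.  As $j\le c$, the map $\ell u$
extends to a map $\widetilde w\colon Q\to P$ whose projection to $\Hom(F,G)$ is
homotopic to~$w$ relative to~$\partial Q$.  Let $w_K$ be its projection to
$\Hom(F,K)$.  We apply Lemma~\ref{lem:approx} to $(u,w_K)$ and obtain $a$ and~$b$.
Let $b^+=b\circ(\mathrm{id}_F\times q)$ and $H'=H\cup_a(F\times D^+)$, and let $f'$ be
given by $f$ and~$b^+$.

The first claim is Lemma~\ref{lem:pushout}.  The canonical homomorphism
$F\times D^+\to H'$ induces a map $|D^+|\to\Hom(F,H')$ which extends $a_*$ and lifts
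$b^+_*$.  Hence the square $(a_*,b^+_*)$ becomes trivial over~$H'$.  It is homotopic
to $(u\pi q,w_K\pi q)$, and $\pi q$ is an equivalence of pairs.  Projecting to
$\Hom(F,G)$ proves the second claim.

It remains to show that $f'$ is admissible.  We lift the homotopy from $w_K\pi q$ to
$b^+_*$ along the fibration $P\to\Hom(F,K)$.  We start at $\widetilde w\pi q$, and on
$|X|$ we prescribe the image under~$\ell$ of the homotopy from $u\pi$ to~$a_*$.  At the
end we have a lift $|D^+|\to P$ of~$b^+_*$ which equals $\ell a_*$ on~$|X|$.  Its
second component is a $C_2$-homotopy on $B(F)\times|D^+|$ which is compatible with
$h_H$ on $B(F)\times|X|$.  Gluing the two shows that $\beta_0B(f')$ and
$\beta_1B(f')$ become $C_2$-homotopic on~$Z_{K_2}$.  By Lemma~\ref{lem:pushout} the
map $Z_{K_2}\to B(H')$ is a homotopy equivalence.  It is an equivariant map of free
$C_2$-complexes, and hence a $C_2$-homotopy equivalence.
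\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We show by induction on $j$, for $-1\le j\le c$, that there is an admissible
homomorphism $H\to K$ such that $\Hom(T,H)\to\Hom(T,G)$ is $j$-connected for all
$T\in\mathcal T$.  For $j=-1$ there is no connectivity condition, and we let $H$ be a
single vertex.

Assume that $H$ has the property for $j-1$.  A $(j-1)$-connected map of finite
complexes can be made $j$-connected by attaching finitely many $j$-cells to its
source.  Indeed, the relative cells of its mapping cylinder of dimension less
than~$j$ can be traded for finitely many cells of higher dimension
\cite[\S7]{cohen}, and one then takes the relative $j$-skeleton.  So for each
$T\in\mathcal T$ there are finitely many $j$-squares such that the resulting map
\[
W_T=\Hom(T,H)\cup\{\text{$j$-cells}\}\to\Hom(T,G)
\]
is $j$-connected.  We apply Proposition~\ref{prop:step} to all these squares in turn
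and obtain an admissible extension $H''\to K$.  Since the squares have become
trivial, the last map factors up to homotopy as
\[
W_T\to\Hom(T,H'')\to\Hom(T,G),
\]
where the first map extends the inclusion of $\Hom(T,H)$.  The inclusions of
$\Hom(T,H)$ into $W_T$ and into $\Hom(T,H'')$ are $(j-1)$-connected.  Hence the first
map is $(j-1)$-connected.  As the composition is $j$-connected, so is the second
map.
\end{proof}

\section{Test graphs}\label{sec:test}

\subsection{Triangle-free test graphs}
The following theorem applies to every bound which is derived from connectivity,
whether or not it has the constant $\chi(T)$.

\begin{thm}\label{thm:nogo}
Let $T$ be a triangle-free graph of maximum degree at most~$\Delta$, and let $s\ge2$
and $r\ge4\Delta$.  Then the following are equivalent.
\begin{enumerate}
\item Every graph $G$ with $(r-1)$-connected $\Hom(T,G)$ satisfies $\chi(G)\ge r+s$.
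\item Every such graph satisfies $\ind B(G)+2\ge r+s$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:test}
Let $T$ be a triangle-free homotopy test graph of maximum degree $\Delta\ge1$ and
$r\ge4\Delta$.  If $\Hom(T,G)$ is $(r-1)$-connected, then
$\ind B(G)+2\ge\chi(T)+r$.\qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The second statement implies the first by Theorem~\ref{thm:lovasz}.  Assume that $G$
violates the second, and set $N=r+s-1$.  Then $\ind B(G)\le N-2$, $N\ge2\Delta+2$,
and $2N-4\Delta-1\ge r$.  Theorem~\ref{thm:converse} yields an $N$-colourable graph
$G'$ and an $r$-connected map $\Hom(T,G')\to\Hom(T,G)$.  So $\Hom(T,G')$ is
$(r-1)$-connected, and $G'$ violates the first statement.
\end{proof}

\subsection{Vertex critical graphs}
For a finite group $\Gamma$ let $E_r\Gamma$ be the join of $r+1$ copies of~$\Gamma$.
It is a free $\Gamma$-complex which is $r$-dimensional and $(r-1)$-connected.  We use
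the following result of Schultz \cite[Thm.~10.1]{schultz-sg}.  Let $T$ be vertex
critical and $\Gamma=\Aut(T)$.  Then there is a graph $G$ with $\chi(G)\le N$ and
$(r-1)$-connected $\Hom(T,G)$ if and only if there is a $\Gamma$-map
$E_r\Gamma\to\Hom(T,K_N)$.

\begin{cor}\label{cor:euler}
Let $T$ be a triangle-free vertex critical graph with $\chi(T)=k+2\ge2$ and maximum
degree~$\Delta$, and let $\Gamma=\Aut(T)$.  Assume that $B(T)$ is $C_2$-homotopy
equivalent to a free complex of dimension at most~$k$.  Let $r\ge4\Delta$, and let
$\xi$ be the line bundle associated with the double cover
\[
B(T)\times_\Gamma E_r\Gamma\to(B(T)/C_2)\times_\Gamma E_r\Gamma.
\]
Then every graph $G$ with $(r-1)$-connected $\Hom(T,G)$ has $\chi(G)\ge k+2+r$ if and
only if the twisted integral Euler class of $\xi^{\oplus(k+r)}$ is not zero.
\end{cor}

\begin{proof}
Set $N=k+r+1$.  By the quoted result and Corollary~\ref{cor:equivariant}, the
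inequality fails for some~$G$ if and only if there is a $C_2$-map
$B(T)\times_\Gamma E_r\Gamma\to\Sphere^{k+r-1}$.  Such a map is a section of the
sphere bundle of $\xi^{\oplus(k+r)}$.  The base of this bundle fibres over an
$r$-dimensional complex with fibre $B(T)/C_2$.  It thus has no cohomology above
degree $k+r$, for any local coefficients.  So the Euler class is the only
obstruction to a section.
\end{proof}

\begin{rem}
The assumptions hold for $SG_{n,k}$ whenever $n>k$, since this graph is then
triangle-free, is vertex critical, and has a box complex which is $C_2$-homotopy
equivalent to~$\Sphere^k$, see \cite{schultz-sg}.  So for $r\ge4\Delta$ the comparison
with Borsuk graphs made there, which needs $n$ to exceed an unspecified bound, can
be dispensed with.
\end{rem}

\subsection{Kneser graphs}
The next criterion follows the pattern of \cite{schultz-edges,schultz-sg}.  The new
point is to use a large elementary abelian group.  Apart from connectivity, it then
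suffices to know one fixed point for each character.

\begin{prop}\label{prop:characters}
Let $k\ge1$ and $2^a\ge2k+2$.  Let $\Gamma=C_2^a$ act on a graph $T$ for which $B(T)$
is $(k-1)$-connected.  Assume that for every non-trivial homomorphism
$\lambda\colon\Gamma\to C_2$ there is a point $x_\lambda\in B(T)$ with
$x_\lambda\cdot g=\lambda(g)\cdot x_\lambda$ for all $g\in\Gamma$.  If $r\ge0$ and
$\Hom(T,G)$ is $(r-1)$-connected, then $\ind B(G)\ge k+r$.
\end{prop}

\begin{proof}
All cohomology has coefficients in $\Z_2$.  Let $E\Gamma$ be a contractible free
$\Gamma$-complex obtained from $E_r\Gamma$ by attaching cells of dimension greater
than~$r$.  Write $B_r\Gamma\subset B\Gamma$ for the orbit spaces.  Let $W=B(T)/C_2$,
and let $t\in H^1(W\times_\Gamma E\Gamma)$ be the class of the double cover
$B(T)\times_\Gamma E\Gamma$.  Since $B(T)$ is $(k-1)$-connected, $H^i(W)$ is spanned by
the restriction of~$t^i$ for $i<k$.

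There is a $\Gamma$-map $E_r\Gamma\to\Hom(T,G)$, and hence a $C_2$-map
$B(T)\times_\Gamma E_r\Gamma\to B(G)$.  Assume that $\ind B(G)<k+r$.  Then $t^{k+r}$
vanishes on $W\times_\Gamma E_r\Gamma$, so it comes from
\[
H^{k+r}(W\times_\Gamma E\Gamma,\,W\times_\Gamma E_r\Gamma).
\]
The relative Serre spectral sequence for this pair has the terms
$H^p(B\Gamma,B_r\Gamma;H^i(W))$, which vanish for $p\le r$.  In total degree $k+r$ only
terms with $i<k$ remain.  Each of their elements is represented by the product
of~$t^i$ with a class from $H^p(B\Gamma,B_r\Gamma)$.  Consequently
\[
t^{k+r}=\sum_{i<k}c_it^i\qquad\text{with $c_i\in H^*(B\Gamma)$.}
\]

The point $x_\lambda$ defines a section $B\Gamma\to W\times_\Gamma E\Gamma$ which pulls
$t$ back to $\lambda\in H^1(B\Gamma)$.  So every $\lambda\ne0$ is a root of the
polynomial
\[
p(z)=z^{k+r}+\sum_{i<k}c_iz^i.
\]
As $H^*(B\Gamma)$ is an integral domain, $\prod_{\lambda\ne0}(z+\lambda)$
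divides~$p$.  We restrict the coefficients to a subgroup of order two, with
cohomology ring $\Z_2[\alpha]$.  Then $2^{a-1}-1\ge k$ of the classes $\lambda\ne0$
become zero, and the others become~$\alpha$.  So the image of $p$ is divisible by
$z^k(z+\alpha)$.  Divisibility by $z^k$ forces it to equal~$z^{k+r}$, which is not
divisible by $z+\alpha$.  This is a contradiction.
\end{proof}

\begin{thm}\label{thm:kneser}
Let $n,k\ge1$ and $2^a\ge2k+2$.  If one of the numbers $2n,2n+1,\dots,2n+k$ is
divisible by~$2^a$, then $KG_{n,k}$ is a homotopy test graph.  For fixed~$k$ this
applies to a set of integers~$n$ of density greater than~$1/4$.
\end{thm}

\begin{proof}
By \cite{lovasz} the complex $B(KG_{n,k})$ is $(k-1)$-connected and
$\chi(KG_{n,k})=k+2$.  Let $2n\le2^as\le2n+k$.  We identify a part of the ground set
with $\Gamma\times\{1,\dots,s\}$, where $\Gamma=C_2^a$.  The group $\Gamma$ acts by
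translation on this part and trivially on the rest.  A non-trivial $\lambda$ splits
the part into the two cosets of $\ker\lambda$, each multiplied by $\{1,\dots,s\}$.
Both halves have at least $n$ elements.  The $n$-element subsets of the first half
and those of the second form an element $x_\lambda$ of $B(KG_{n,k})$ as required in
Proposition~\ref{prop:characters}.  Together with Theorem~\ref{thm:lovasz} this
proves the first claim.

For the least possible $a$ we have $2^{a-1}\le2k$.  The condition holds for
$\lfloor k/2\rfloor+1$ residue classes of~$n$ modulo $2^{a-1}$, which is more than a
quarter of them.
\end{proof}

\section{Final Remarks}\label{sec:final}

For a given triangle-free graph, Theorem~\ref{thm:nogo} reduces the test property to
a statement about the Borsuk--Ulam bound for all but finitely many~$r$.  We have
proved nothing of this kind for $r<4\Delta$.  In particular we do not know whether
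every triangle-free homotopy test graph~$T$ satisfies $\chi(T)=\ind B(T)+2$.  We also
do not know the best term in place of~$4\Delta$ in Theorem~\ref{thm:meta}.

For graphs with triangles the box complex is not sufficient, by
Remark~\ref{rem:triangle}.  Lemma~\ref{lem:tensor} and Lemma~\ref{lem:indep} still
apply.  They show that in the metastable range only induced subgraphs with
disconnected complement contribute, but these need no longer be bipartite.  It would
be interesting to find a mapping space which accounts for their contributions.

\end{document}
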